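\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\sig}{\sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\lis}{1\leq s\leq\sig}

\title{Toom contours by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Toom's Peierls argument shows that monotone eroders are stable under weak noise. Swart, Szab\'o, and Toninelli isolated its combinatorial core, which says that each zero of the maximal trajectory is the root of a Toom contour. They used it to prove stability of a class of cellular automata with intrinsic randomness. We give short, self-contained proofs of both results. To find the contour, we merge one site with the defects that explain it and apply induction. There is then no need to follow clusters of zeros through time, which is the laborious part of earlier constructions. A separate short argument produces Toom cycles in the case of two charges.
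\end{abstract}

\tableofcontents

\part{Results}

\section{Introduction and main results}

\subsection{Introduction}

A monotone cellular automaton updates a configuration of zeros and ones by local rules that preserve order. Start it with ones everywhere, and suppose that each update is \emph{defective} with a small probability $p$, in which case it returns a zero. Toom \cite{Too80} determined the deterministic rules on $\Z^d$ for which the density of zeros stays small forever. The hard half of his theorem is a Peierls argument, in which each zero is blamed on a connected structure in space-time that contains a fixed fraction of defects. Such structures are easy to count. The difficulty is to show that one exists.

Swart, Szab\'o, and Toninelli turned this step into a general theorem on the presence of \emph{Toom contours} \cite[Thm~22]{SST22}, the central result of their paper. They sharpened it for contours with two charges, deduced a Peierls bound, and proved stability of a class of automata whose rules are themselves random \cite[Thms~25, 26, and~9]{SST22}. These four results are contained in Theorems \ref{T:contour}, \ref{T:cycle}, \ref{T:Pei}, and~\ref{T:stab} below. We prove all of them, and our proofs quote no earlier results.

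The main idea is as follows. A Toom contour has sources, each of which emits one charge of each of $\sig$ types. The charges travel backwards in time until they meet a defect. We want to place the sources so that each defect involved receives each type exactly once. Take a site whose zero is explained directly by $k$ defects, and merge the site and these defects into a single defect. By induction, the smaller problem has a solution. When we undo the merger, each type of charge arrives at exactly one of the $k$ defects, and $k-1$ new sources at our site supply what is missing. This is Lemma~\ref{L:match}.

\subsection{Set-up and stability}\label{S:stab}

A map $\varphi:\{0,1\}^{\Z^d}\to\{0,1\}$ is called \emph{local} if it is a function of finitely many coordinates, and \emph{monotone} if it is nondecreasing in each of them. For such a map, $\mathcal O(\varphi)$ is the collection of minimal sets $A$ with $\varphi(1_A)=1$.

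Fix non-constant monotone local maps $\varphi_1,\ldots,\varphi_m$ and a probability law $\mathbf r$ on $\{1,\ldots,m\}$. Let $(\Phi^p_{i,t})_{(i,t)\in\Z^d\times\Z}$ be independent random maps, each equal to the constant zero with probability $p$ and to $\varphi_k$ with probability $(1-p)\mathbf r(k)$. Starting from the all-one configuration $X_0=\un 1$, put
\begin{equation}\label{chain}
X_t(i):=\Phi^p_{i,t}\big((X_{t-1}(i+j))_{j\in\Z^d}\big),\qquad
\ov\rho(p):=\lim_{t\to\infty}\P[X_t(0)=1].
\end{equation}
The limit exists by monotonicity. The unperturbed automaton $\Phi^0$ is \emph{stable} if $\ov\rho(p)\to1$ as $p\to0$.

\begin{theorem}[Stability]\label{T:stab}
Let $L_1,\ldots,L_\sig$, with $\sig\geq2$, be linear forms on $\R^d$ that sum to zero. Suppose that the worst-case edge speeds
\begin{equation}\label{speed}
\eps_s:=\min_{1\leq k\leq m}\ \max_{A\in\mathcal O(\varphi_k)}\ \min_{j\in A}L_s(j)\qquad(\lis)
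\end{equation}
have a positive sum $\eps$. Then $\Phi^0$ is stable. More precisely, there is a constant $C<\infty$ such that
\[
1-\ov\rho(p)\leq\frac p{1-Cp}\qquad(0\leq p<1/C).
\]
\end{theorem}

For $m=1$, suitable forms exist exactly when $\varphi_1$ erases every finite set of zeros \cite[Lemma~10]{SST22}, so this case is the hard half of Toom's theorem.

The constant $C$ is given in (\ref{const}). For majority voting on $\{(0,0),(1,0),(0,1)\}$, with the forms $-z_1$, $-z_2$, and $z_1+z_2$, it equals $6^9$. Thus $\ov\rho(p)>0$ for $p<1/(6^9+1)$. This is better than the threshold $3^{-21}$ of \cite{SST22}, but weaker than those obtained by finer estimates of the Peierls sum in \cite{HS22,SST25}.

\subsection{History of the proof}

Toom's argument has been reworked several times, notably in \cite{BS88,LMS90,Pon13,Gac21,SST22}. There are also proofs of stability by renormalisation \cite{GR88,BG91}, which do not produce contours. The simplest contour constructions known to us are that of G\'acs \cite{Gac21}, who follows Berman and Simon \cite{BS88} and treats Toom's majority rule, and the general one in \cite[Section~4]{SST22}.

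Both grow the contour from the root towards the past, while maintaining a partition of the current front into classes of sites that are linked through their histories. For this purpose G\'acs introduces clusters and their cause graphs, proves a spanning lemma, and repeatedly refines a partial explanation tree. Swart, Szab\'o, and Toninelli develop a theory of minimal explanations, put a graph structure on a moving boundary, prove a lemma on how its components break up, and maintain an invariant that relates the charges to these components.

Our induction removes a site at the opposite end, next to the defects, and its hypothesis is just the matching statement that we want to prove. It needs no front, no partition, and no spanning or break-up lemma, and the explanation need not be minimal. The closest earlier argument is \cite[Section~4.2]{SST22}. The rule that $k$ pieces call for $k-1$ new sources comes from there, and if our recursion is unwound, the contracted sets play the role of the classes above. What is new, to our knowledge, is the contraction that makes it unnecessary to define or follow these classes, and the variant in Remark~\ref{R:tree}.

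For Toom cycles we use the substitution rule of \cite[Section~4.3]{SST22}. There it alternates with loop erasure, subject to several invariants. Here all substitutions are made first and the loops are erased in one pass.

We claim no new idea in the passage from contours to stability. Lemma~\ref{L:edges} is Toom's zero sum argument, with the constants of \cite[Section~5.3]{SST22}. In Lemma~\ref{L:count} we replace the Euler tours of \cite{SST22} by an exploration of one source at a time, in the spirit of \cite[Lemma~5.3]{HS22} and \cite[Section~3]{SST25}.

\subsubsection*{Outline}

Section~\ref{S:con} contains the definitions and statements concerning contours and cycles. We construct these objects in Section~\ref{S:constr} and prove Theorem~\ref{T:stab} in Section~\ref{S:Pei}. The subsections on cycles are not needed for Theorems \ref{T:stab} and~\ref{T:contour}.

\section{Toom contours}\label{S:con}

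\subsection{Automata on a general space-time}\label{S:gen}

Let $\La$ be a countable set of \emph{sites}, and let $\phi_i:\{0,1\}^\La\to\{0,1\}$ be a monotone local map for each $i\in\La$. A configuration $x$ with $x(i)=\phi_i(x)$ for all $i$ is a \emph{trajectory}. The configurations
\begin{equation}\label{iter}
x_0:=\un1,\qquad x_{n+1}(i):=\phi_i(x_n)
\end{equation}
decrease to a limit $\ov x$. By locality $\ov x$ is a trajectory, and by monotonicity each trajectory lies below each $x_n$. Hence $\ov x$ is the \emph{maximal trajectory}.

Write $\La_0$ for the set of \emph{defects}, the sites $i$ with $\phi_i\equiv0$, and $\La_\bullet$ for the set of sites where $\phi_i$ is not constant. Fix $\sig\geq1$ and sets $A_s(i)\subset\La$ such that
\begin{equation}\label{oneset}
\phi_i(1_{A_s(i)})=1\qquad(i\in\La_\bullet,\ \lis),
\end{equation}
and put
\[
\vec H_s:=\{(i,j):i\in\La_\bullet,\ j\in A_s(i)\},\qquad
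\vec H:=\vec H_1\cup\cdots\cup\vec H_\sig.
\]
The typed dependence graphs of \cite{SST22} are the special case in which $\vec H$ is acyclic and $\phi_i(x)=\bigvee_s\bigwedge_{j\in A_s(i)}x(j)$ for $i\in\La_\bullet$. We need neither assumption.

\subsection{Presence of Toom contours}

The next two definitions restate those of \cite[Sections 2.2 and 2.3]{SST22}.

\begin{defi}[Toom graphs]
A \emph{Toom graph} is a finite directed graph in which each edge carries a \emph{charge} in $\{1,\ldots,\sig\}$, parallel edges of different charges being allowed, and each vertex is one of the following:
\begin{itemize}
\item a \emph{source}, with no incoming edges and one outgoing edge of each charge;
\item a \emph{sink}, with no outgoing edges and one incoming edge of each charge;
\item an \emph{internal vertex of charge $s$}, with one incoming and one outgoing edge, both of charge $s$;
\item an isolated vertex, which is counted both as a source and as a sink.
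\end{itemize}
\end{defi}

Counting the heads and tails of the edges of charge $1$ shows that there are as many sources as sinks.

\begin{defi}[Toom contours]\label{D:contour}
A \emph{Toom contour rooted at $o\in\La$} consists of a connected Toom graph, a distinguished source called the \emph{root}, and a map $\psi$ from the vertices to $\La$ that sends the root to $o$, such that:
\begin{enumerate}
\item no sink has the same image as another vertex;
\item for each $s$, the root and the internal vertices of charge $s$ all have different images.
\end{enumerate}
The contour is \emph{present} if $\psi$ maps the sinks into $\La_0$, the edges that leave a source other than the root into $\vec H$, and all remaining edges of charge $s$ into $\vec H_s$ $(\lis)$.
\end{defi}

\begin{theorem}[Presence of a contour]\label{T:contour}
If $\ov x(o)=0$, then some Toom contour rooted at $o$ is present.
\end{theorem}

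\subsection{Toom cycles}

Let $\sig=2$. Cutting a contour with more than one vertex open at its root gives a path $0,1,\ldots,n$, with $n\geq2$, in which edges of charge $1$ point to the right and edges of charge $2$ to the left. The first edge has charge $1$ and the last has charge $2$. In any such path, give a vertex $0<v<n$ the \emph{type} $\circ$ if both its edges point away from it, $\ast$ if both point towards it, and $s$ if both have charge $s$. Give $0$ the type $1$ and $n$ the type $2$. The following restates \cite[Section~2.4]{SST22}.

\begin{defi}[Toom cycles]\label{D:cycle}
A \emph{Toom cycle rooted at $o$} is a path as above, together with sites $\psi_0,\ldots,\psi_n$ such that $\psi_0=\psi_n=o$ and:
\begin{enumerate}
\item if $v$ has type $\ast$ and $w\neq v$, then $\psi_v\neq\psi_w$;
\item if $\psi_v=\psi_w$ and $v,w$ have types $a\leq b$ in the order $1<\circ<2$, then $v\leq w$.
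\end{enumerate}
It is \emph{present} if $\psi$ maps the vertices of type $\ast$ into $\La_0$, and maps each edge of charge $s$ into $\vec H_s$ or $\vec H_{3-s}$, according to whether its starting vertex has type $s$ or $\circ$. The one-vertex contour also counts as a Toom cycle, and is present if $o\in\La_0$.
\end{defi}

\begin{theorem}[Presence of a cycle]\label{T:cycle}
If $\sig=2$ and $\ov x(o)=0$, then some Toom cycle rooted at $o$ is present.
\end{theorem}

\subsection{A Peierls bound}

Let $\mathcal T_o$ be the countable set of Toom contours rooted at $o$, up to isomorphisms that preserve the root, the charges, and $\psi$.

\begin{theorem}[Peierls bound]\label{T:Pei}
Let the maps $\phi_i$ and the sets $A_s(i)$ be random, with any joint law such that (\ref{oneset}) holds. Then
\[
\P[\ov x(o)=0]\leq\sum_{T\in\mathcal T_o}\P[T\text{ is present}].
\]
For $\sig=2$, it suffices to sum over Toom cycles.
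\end{theorem}

\begin{proof}
Combine Theorems \ref{T:contour} and \ref{T:cycle} with a union bound.
\end{proof}

The same proof applies when contours are grouped into coarser classes, such as the equivalence classes of \cite{SST22}, a class being present when one of its members is.

\part{Proofs}

\section{Construction of Toom contours}\label{S:constr}

\subsection{Explanations}

In this subsection we reduce the problem to a finite one.

\begin{defi}[Explanations]
An \emph{explanation} of $o$ consists of a finite set $U\ni o$, a subset $D\subset U$, and maps $j_1,\ldots,j_\sig:U\setminus D\to U$, such that the directed graph on $U$ with edges $(i,j_s(i))$ is acyclic and each of its vertices can be reached from $o$. We write
\[
J(i):=\{j_1(i),\ldots,j_\sig(i)\}\qquad(i\in U\setminus D).
\]
For $i\in U$, we let $f_s(i)$ be the element of $D$ that is reached from $i$ by iterating $j_s$. In particular, $f_s$ is the identity on $D$.
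\end{defi}

\begin{lemma}[Zeros have explanations]\label{L:expl}
If $\ov x(o)=0$, then $o$ has an explanation with $U\subset\La$, $D\subset\La_0$, and $(i,j_s(i))\in\vec H_s$ for all $i\in U\setminus D$ and $\lis$.
\end{lemma}

\begin{proof}
For each zero $i$ of $\ov x$, let $h(i)\geq1$ be the least $n$ with $x_n(i)=0$. If $i\notin\La_0$, then $i\in\La_\bullet$ and $\phi_i(x_{h(i)-1})=0$. By (\ref{oneset}) and monotonicity, $x_{h(i)-1}$ vanishes at some $j_s(i)\in A_s(i)$, and then $h(j_s(i))<h(i)$. Let $U$ be the set of sites that can be reached from $o$ using the maps $j_s$, and let $D:=U\cap\La_0$. Since $h$ decreases along edges, the resulting graph is acyclic and finite.
\end{proof}

\subsection{Toom contours}

In this subsection we prove Theorem~\ref{T:contour}. In the next lemma, each row of the matrix describes a source. Its $s$-th entry is the point from which the charge $s$ starts to follow $j_s$.

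\begin{lemma}[Matching charges to defects]\label{L:match}
For each explanation of $o$, there is a matrix $(c_{r,s})$ with entries in $U$ and with $\sig$ columns, such that:
\begin{enumerate}
\item the first row is $(o,\ldots,o)$, and each row $r\geq2$ has all its entries in $J(i_r)$ for some $i_r\in U\setminus D$;
\item for each $s$, applying $f_s$ to column $s$ lists each element of $D$ exactly once.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|U\setminus D|$. If $U=D$, then $U=\{o\}$ and the first row suffices. Otherwise, by acyclicity, there is an $i\in U\setminus D$ with $J:=J(i)\subset D$. Let $\pi$ be the map that sends $J\cup\{i\}$ to one new point $\dagger$ and fixes the rest of $U$. Put
\[
U':=\pi(U),\qquad D':=(D\setminus J)\cup\{\dagger\},\qquad j'_s:=\pi\circ j_s\quad\text{on }U'\setminus D'.
\]
This is an explanation of $\pi(o)$: all vertices remain reachable, and no cycle is created since no edge leaves $\dagger$. A path that visits $i$ ends in $J$ one step later, so $f'_s\circ\pi=\pi\circ f_s$.

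By induction, the smaller explanation has a matrix as required. Replace each entry by a preimage under $\pi$, choosing $o$ in the first row and an element of $J(i_r)$ in row $r\geq2$. Applying $f_s$ to column $s$ now lists each element of $D\setminus J$ once, together with a single element $u_s$ of $J$. Append $|J|-1$ rows, with $i_r:=i$, and fill their $s$-th column with the elements of $J\setminus\{u_s\}$, for each $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:contour}]
If $o\in\La_0$, take the one-vertex contour. Otherwise, apply Lemmas \ref{L:expl} and~\ref{L:match}. Let $\gamma_{1,s}$ be the path that starts at $o$ and follows $j_s$ until it reaches $D$. For $r\geq2$, let $\gamma_{r,s}$ step from $i_r$ to $c_{r,s}$ and then follow $j_s$ until it reaches $D$. Each path $\gamma_{r,s}$ has at least one edge and ends in $f_s(c_{r,s})$.

Take disjoint copies of these paths, and give the edges of $\gamma_{r,s}$ the charge $s$. For each $r$, glue the initial vertices of $\gamma_{r,1},\ldots,\gamma_{r,\sig}$ into a source, which for $r=1$ is the root. For each $u\in D$, glue the final vertices of the paths that end in $u$. By Lemma~\ref{L:match}~(ii) there is exactly one such path of each charge, so this gives a sink. We obtain a Toom graph, and we let $\psi$ send each vertex to the site of which it is a copy.

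The sinks are mapped bijectively to $D$ and all other vertices into $U\setminus D$, which gives Definition~\ref{D:contour}~(i). Two internal vertices of charge $s$ with the same image $u$ lie on paths that end in $f_s(u)$. They therefore lie on the same path, and by acyclicity they coincide. No internal vertex is mapped to $o$, since no edge of the explanation enters $o$. This gives Definition~\ref{D:contour}~(ii). The conditions for presence hold by Lemma~\ref{L:expl}. The connected component of the root is the desired contour.
\end{proof}

\begin{remark}[Spanning trees]\label{R:tree}
There is a second proof of Lemma~\ref{L:match}, not needed below, that treats the charges one at a time. Order $U$ so that each $i\notin D$ comes after $J(i)$. For fixed $s$, build a spanning tree of the undirected explanation graph by Kruskal's algorithm \cite{Kru56}: go through the sites $i\notin D$ in order, examine the edges from $i$ to $J(i)$ starting with $(i,j_s(i))$, and keep those that close no cycle. The edge $(i,j_s(i))$ is kept, because $i$ is still isolated. The number $k(i)$ of further edges kept at $i$ does not depend on $s$, because $k(i)+1$ is the drop in the number of components of the graph of all examined edges.

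The edges $(i,j_s(i))$ form a forest whose components are the sets $f_s^{-1}(u)$, $u\in D$. The further edges join these sets into a tree, which we root at the set containing $o$. Assign to each further edge the set at its end away from the root. Each set other than the root is then assigned exactly once, and the set assigned to an edge $(i,c)$ contains $j_s(i)$ or $c$. Picking this element of $J(i)$ for each further edge at $i$ fills column $s$ of $k(i)$ rows with $i_r=i$. Together with the row $(o,\ldots,o)$, these rows form the required matrix.
\end{remark}

\subsection{Toom cycles}

\begin{proof}[Proof of Theorem~\ref{T:cycle}]
We may assume that $o\notin\La_0$. Take the explanation from Lemma~\ref{L:expl}. By acyclicity we can recursively define words in the alphabet $U\times\{1,\circ,2,\ast\}$ by $W(i):=(i,\ast)$ for $i\in D$ and
\[
W(i):=(i,1)\ W(j_1(i))\ (i,\circ)\ W(j_2(i))\ (i,2)\qquad(i\in U\setminus D).
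\]
The first letter $\alpha(i)$ of $W(i)$ is $(i,1)$ or $(i,\ast)$, and the last letter $\omega(i)$ is $(i,2)$ or $(i,\ast)$. Each pair of consecutive letters of $W(o)$ has one of the following four forms, which we orient as shown:
\begin{equation}\label{pairs}
\begin{aligned}
(i,1)&\to\alpha(j_1(i)),&\qquad\omega(j_1(i))&\leftarrow(i,\circ),\\
(i,\circ)&\to\alpha(j_2(i)),&\qquad\omega(j_2(i))&\leftarrow(i,2).
\end{aligned}
\end{equation}
Any word from $(o,1)$ to $(o,2)$ whose consecutive pairs have these forms defines an oriented path, with $\psi$ given by the first coordinates of the letters. We read off from (\ref{pairs}) that the type of each vertex is the second coordinate of its letter, and that the conditions for presence hold.

We build such a word from right to left. Start with the letter $(o,2)$. Find the first occurrence in $W(o)$ of the letter just written, and write the letter that immediately precedes this occurrence. Repeat until $(o,1)$ is written. The letters of the resulting word are strictly ordered by their first occurrences in $W(o)$. In particular they are distinct. Since sites of $D$ occur only with the type $\ast$, this gives Definition~\ref{D:cycle}~(i). The letters $(i,1)$, $(i,\circ)$, $(i,2)$ first occur in $W(o)$ in this order, which gives Definition~\ref{D:cycle}~(ii).
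\end{proof}

\section{The Peierls argument}\label{S:Pei}

\subsection{Set-up}

In this section we prove Theorem~\ref{T:stab}. We apply Subsection~\ref{S:gen} with $\La=\Z^d\times\Z$, $o=(0,0)$, and
\[
\phi_{(i,t)}(x):=\Phi^p_{i,t}\big((x(i+j,t-1))_{j\in\Z^d}\big).
\]
Then $x_n(o)$ in (\ref{iter}) is the state of the origin at time $0$ when the chain (\ref{chain}) is started from $\un1$ at time $-n$. Hence $\P[\ov x(o)=0]=1-\ov\rho(p)$.

By (\ref{speed}), we can choose sets $A_{s,k}\in\mathcal O(\varphi_k)$ on which $L_s\geq\eps_s$. When $\Phi^p_{i,t}=\varphi_k$, we take $A_s(i,t):=(i+A_{s,k})\times\{t-1\}$, so that (\ref{oneset}) holds. Let $\De$ be the union of all the sets $A_{s,k}$, and put
\begin{equation}\label{const}
R_s:=-\min_{j\in\De}L_s(j),\qquad
K:=\frac\sig\eps\sum_{s=1}^\sig(R_s+\eps_s),\qquad
C:=(2|\De|)^K.
\end{equation}
Call a contour in $\mathcal T_o$ \emph{admissible} if, for each $s$ and each edge $(v,w)$ of charge $s$, we have $\psi(w)-\psi(v)=(j,-1)$ with $j\in\De$, and moreover $L_s(j)\geq\eps_s$ unless $v$ is a source other than the root. Admissibility is not random, and each contour that is present is admissible.

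\subsection{Size and number of contours}

\begin{lemma}[Few edges]\label{L:edges}
An admissible contour with $n$ sinks has at most $K(n-1)$ edges.
\end{lemma}

\begin{proof}
The forms $\ell_s(i,t):=L_s(i)+(\eps_s-\eps/\sig)t$ sum to zero. Give an edge $(v,w)$ with charge $s$ and displacement $(j,-1)$ the weight
\[
\ell_s(\psi(w))-\ell_s(\psi(v))=\eps/\sig+L_s(j)-\eps_s.
\]
The total weight is zero: the two contributions of an internal vertex cancel, and a source or sink $v$ contributes $\pm\sum_s\ell_s(\psi(v))=0$. Each weight is at least $\eps/\sig$, except that at each of the $n-1$ sources other than the root, the edge of charge $s$ may fall short by up to $R_s+\eps_s$. If there are $N$ edges, then $0\geq N\eps/\sig-(n-1)\sum_s(R_s+\eps_s)$.
\end{proof}

\begin{lemma}[Few contours]\label{L:count}
For each integer $N\geq1$, at most $(2|\De|)^N$ admissible contours have between $1$ and $N$ edges.
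\end{lemma}

\begin{proof}
The edges of such a contour split into \emph{strands}, directed paths of a single charge from a source to a sink. First trace the strands of the root, in order of charge. As long as some discovered sink has an untraced strand, take the earliest discovered such sink and its untraced strand of least charge. Trace this strand backwards to its source, and then trace the other strands of that source forwards, in order of charge. The source is new, since all strands of earlier sources have been traced. By connectedness, each edge is eventually traced exactly once.

For each edge, record its displacement $j\in\De$ and whether it completes the current strand. From this record we can redraw the contour step by step: the procedure dictates charges and directions, each source that we reach is new, and by Definition~\ref{D:contour}~(i) the position of a sink tells us whether we have met it before. We can also tell when the procedure stops. The records of different contours therefore remain different when padded to length $N$, and they use $2|\De|$ symbols.
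\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{T:stab}]
By Lemma~\ref{L:edges}, the only admissible contour with one sink is the one-vertex contour. By Lemmas \ref{L:edges} and~\ref{L:count}, at most $C^{n-1}$ admissible contours have $n\geq2$ sinks. A contour with $n$ sinks can be present only if $n$ given distinct sites are defects, which has probability $p^n$. For $p<1/C$, Theorem~\ref{T:Pei} therefore gives
\[
1-\ov\rho(p)\leq\sum_{n=1}^\infty C^{n-1}p^n=\frac p{1-Cp}.\qedhere
\]
\end{proof}

\begin{thebibliography}{LMS90}

\bibitem[BG91]{BG91}
M.~Bramson and L.~Gray.
A useful renormalization argument.
In \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}, Birkh\"auser, 1991, 113--152.

\bibitem[BS88]{BS88}
P.~Berman and J.~Simon.
Investigations of fault-tolerant networks of computers.
In \emph{Proc.\ 20th ACM Symposium on Theory of Computing}, 1988, 66--77.

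\bibitem[Gac21]{Gac21}
P.~G\'acs.
A new version of Toom's proof.
arXiv:2105.05968, 2021. First version: Boston University technical report, 1995.

\bibitem[GR88]{GR88}
P.~G\'acs and J.~Reif.
A simple three-dimensional real-time reliable cellular array.
\emph{J.\ Comput.\ System Sci.}~36 (1988), 125--147.

\bibitem[HS22]{HS22}
I.~Hartarsky and R.~Szab\'o.
Subcritical bootstrap percolation via Toom contours.
\emph{Electron.\ Commun.\ Probab.}~27 (2022), no.~55, 1--13.

\bibitem[Kru56]{Kru56}
J.B.~Kruskal.
On the shortest spanning subtree of a graph and the traveling salesman problem.
\emph{Proc.\ Amer.\ Math.\ Soc.}~7 (1956), 48--50.

\bibitem[LMS90]{LMS90}
J.L.~Lebowitz, C.~Maes, and E.R.~Speer.
Statistical mechanics of probabilistic cellular automata.
\emph{J.\ Stat.\ Phys.}~59 (1990), 117--170.

\bibitem[Pon13]{Pon13}
L.~Ponselet.
\emph{Phase transitions in probabilistic cellular automata}.
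PhD thesis, Universit\'e catholique de Louvain, 2013.

\bibitem[SST22]{SST22}
J.M.~Swart, R.~Szab\'o, and C.~Toninelli.
Peierls bounds from Toom contours.
arXiv:2202.10999, 2022. Numbers refer to the latest version.

\bibitem[SST25]{SST25}
J.M.~Swart, R.~Szab\'o, and C.~Toninelli.
Peierls bounds from random Toom contours.
arXiv:2501.09660, 2025.

\bibitem[Too80]{Too80}
A.L.~Toom.
Stable and attractive trajectories in multicomponent systems.
In \emph{Multicomponent Random Systems}, Adv.\ Probab.\ Related Topics~6, Dekker, 1980, 549--575.

\end{thebibliography}

\end{document}
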